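\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\arrow}{\longrightarrow}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewenvironment{proof}[1][Proof]{\par\noindent{\bf #1:}\ }{\hfill$\blacksquare$\par\medskip}
\numberwithin{equation}{section}

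\begin{document}

\begin{center}
{\Large\bf Trianalytic subvarieties\\[2mm] of instanton moduli spaces.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\hspace{0.15\linewidth}
\begin{minipage}[t]{0.75\linewidth}
Let $S$ be a K3 surface or a four-torus, with an arbitrary hyperk\"ahler
metric. We show that the moduli space of instantons on $S$ contains a closed
trianalytic subvariety whose normalization, completed in the induced metric,
is a smooth compact hyperk\"ahler manifold of O'Grady's type OG10. More
generally, the compact hyperk\"ahler manifolds arising as moduli of stable
bundles with deformation-invariant discriminant on generic manifolds of
$K3^{[n]}$ type can be realized in this way, up to deformation and a finite
quotient. The proof rests on an immersion criterion which involves a single
Chern class in a single complex structure. For manifolds of $K3^{[n]}$ type
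and surfaces with rational periods, the only obstruction to an immersion is a
quaternion algebra over $\Q$.
\end{minipage}
}

\tableofcontents

\section{Introduction.}

\subsection{An overview}

A subvariety of a hyperk\"ahler manifold is {\bf trianalytic} if it is
analytic in all the complex structures of the twistor family. In \cite{V2},
Verbitsky proved that these subvarieties are totally geodesic, and proposed
them, together with their Douady spaces and the moduli of hyperholomorphic
bundles, as sources of new hyperk\"ahler varieties. The last section of
\cite{V2} suggests looking for them inside moduli spaces of bundles.

The later results on trianalytic subvarieties were mostly negative. A generic
deformation of the Hilbert scheme of a K3 surface has no proper subvarieties
of positive dimension \cite{V6}, and further restrictions were found in
\cite{SV}. Moduli of bundles on manifolds of higher dimension turned out to be
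more productive. Bottini \cite{Bo} found O'Grady's ten-dimensional manifold
\cite{OG1} among the moduli of bundles on fourfolds of $K3^{[2]}$ type, and
O'Grady \cite{OG3} found an infinite series of compact moduli spaces of
$K3^{[m]}$ type.

In this paper we show that moduli spaces of this kind can be recovered, by
taking trianalytic subvarieties, from bundles on a {\it surface}. By a
{\bf hyperk\"ahler surface} we mean a K3 surface or a four-torus $S$ with a
hyperk\"ahler structure. Let $\M(S)$ be the moduli space of irreducible
anti-self-dual unitary connections on $S$, of all ranks and Chern classes. It
is hyperk\"ahler for the $L^2$-metric. A compact hyperk\"ahler manifold is
called {\bf simple} if it is simply connected and has holonomy $Sp(n)$.

\begin{definition}\label{represented}
A simple hyperk\"ahler manifold $Z$ is {\bf represented in $\M(S)$} if there
is an open set $Z'\subset Z$, whose complement lies in a proper trianalytic
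subvariety, and a proper immersion $u:Z'\arrow\M(S)$ which is holomorphic for
all induced complex structures.
\end{definition}

Such a map is totally geodesic, and is isometric up to a constant factor. Its
image is a closed trianalytic subvariety of $\M(S)$. Our main results are the
following two theorems.

\begin{theorem}\label{og10}
For every hyperk\"ahler surface $S$, there is a closed trianalytic subvariety
$X\subset\M(S)$ such that the metric completion of the normalization of $X$
is a smooth compact hyperk\"ahler manifold of type OG10.
\end{theorem}

O'Grady constructed his manifold by blowing up a singular moduli space of
sheaves on a K3 surface. The $L^2$-metric of that space does not extend to a
metric on the blow-up. In Theorem \ref{og10}, the $L^2$-metric restricts to a
smooth Ricci-flat metric on O'Grady's manifold itself.

For a projective bundle $P$, write $\Delta(P)=c_2(\End E)$, where $E$ is a
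twisted vector bundle with ${\mathbb P}(E)=P$.

\begin{theorem}\label{universal}
Let $Y_0$ be a manifold of $K3^{[n]}$ type, $n\geq2$, and $\omega_0$ a
K\"ahler class which is orthogonal to no non-zero element of $\Pic Y_0$. Let
$Z_0$ be the normalization of a compact irreducible component of the moduli
space of $\omega_0$-slope-stable projective bundles $P$ on $Y_0$. Assume that
$\Delta(P)$ stays of type $(2,2)$ on all deformations of $Y_0$, and that $Z_0$
is simple, with $\dim_\C Z_0\geq4$. Then, for every hyperk\"ahler surface $S$,
some deformation of $Z_0$ is represented in $\M(S)$.
\end{theorem}

Both theorems are deduced from the following criterion. An induced complex
structure is {\bf of general type} if all its rational Hodge classes are
$SU(2)$-invariant.

\begin{theorem}\label{criterion}
Let $S$ be a hyperk\"ahler surface, and $Z$ a simple hyperk\"ahler manifold
which is not homothetic to $S$. Let $I$ be an induced complex structure of
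general type on $S\times Z$. Assume that for some coherent sheaf $F$ on
$(S\times Z,I)$, the class $\ch_2(F)$ has a non-zero component in
$H^{2,0}(S)\otimes H^{0,2}(Z)$. Then $Z$ is represented in $\M(S)$.
\end{theorem}

The sheaf $F$ need not be stable, flat over $Z$, or torsion-free. For this
reason the hypothesis survives composition of correspondences, and no Nahm
transform has to be computed.

A hyperk\"ahler metric is called {\bf rational} if the span $W$ of its three
K\"ahler classes is defined over $\Q$. Such metrics are dense. The
Beauville--Bogomolov form on $W_\Q$ is a positive ternary form. Its
similarity class is recorded by its even Clifford algebra, a definite
quaternion algebra over $\Q$, which we denote by $D(\cdot)$.

\begin{theorem}\label{rational}
Let $S$ be a hyperk\"ahler surface with a rational metric.
\begin{description}
\item[(i)] Let $Z$ be a manifold of $K3^{[n]}$ type, $n\geq1$, with a rational
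metric, not homothetic to $S$. Then $Z$ is represented in $\M(S)$, for some
choice of the frame $I,J,K$ on $Z$, if and only if $D(Z)\cong D(S)$.
\item[(ii)] For every $n\geq2$, a deformation of the generalized Kummer
variety of dimension $2n$ is represented in $\M(S)$.
\end{description}
\end{theorem}

In particular, a dense set of Ricci-flat metrics on K3 surfaces and on
manifolds of $K3^{[n]}$ type is induced by totally geodesic immersions into
moduli spaces of instantons on {\it flat} tori.

\medskip

{\bf Caution.} We do not produce a previously unknown deformation type. Among
the known types, OG6 is not reached. We also do not prove that $Z'=Z$ in
Definition \ref{represented}: the instantons may bubble or become reducible
along a subvariety of $Z$.

\medskip

The main external ingredients are Verbitsky's theory of hyperholomorphic
sheaves \cite{V3,V4,V5}, the theorems of Buskin \cite{Bu} and Markman
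\cite{Ma1} on Hodge isometries, and, for Theorem \ref{og10}, Bottini's theorem.
The relation between families of bundles and the K\"unneth components of
$\ch_2$ was used by Charles \cite{Ch} for the Lefschetz standard conjecture.
Transport of bundles along twistor lines is due to Verbitsky and, in the
twisted case, to Markman \cite{Ma2}. Lemma \ref{walls} is a version of
O'Grady's bound on walls for modular sheaves \cite{OG2}. Hyperholomorphic
bundles on products of two manifolds of type OG10 were recently constructed
by Hartlieb and Shah \cite{HaS}; we do not use them.

\subsection{Contents}

\begin{itemize}
\item Section \ref{basics} fixes the notation and states the results which we
quote.
\item In Section \ref{linked_sec}, we introduce a relation of commensurability
between hyperk\"ahler manifolds. It is transitive, and it is inherited by
trianalytic subvarieties and moduli of bundles.
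\item In Section \ref{criterion_sec}, we prove Theorem \ref{criterion}.
\item In Section \ref{moduli_sec}, we deform a given moduli space until it is
commensurable with $S$. This proves Theorems \ref{universal} and \ref{og10}.
\item Section \ref{rational_sec} treats rational metrics. It is independent of
Section \ref{moduli_sec}.
\end{itemize}

\section{Basic definitions and results.}\label{basics}

\subsection{Trianalytic maps}

A hyperk\"ahler structure includes a choice of the frame $I,J,K$. Thus a unit
imaginary quaternion $L$ defines a complex structure on all hyperk\"ahler
manifolds at once. We write $M_L$ for the resulting complex manifold,
$\omega_L$ for its K\"ahler form and $\sigma$ for its holomorphic symplectic
form. The Beauville--Bogomolov form is denoted by $q$; for a surface, this is
the intersection form. Stability always means slope stability.

\begin{theorem}[\cite{V1}]\label{generic}
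On a compact hyperk\"ahler manifold $M$, all but countably many induced complex
structures are of general type. If $I$ is of general type, all closed
analytic subvarieties of $M_I$ are trianalytic, hence of even complex
codimension, and all coherent sheaves on $M_I$ have degree zero.
\end{theorem}

A map of hyperk\"ahler manifolds is called {\bf trianalytic} if it is
holomorphic for every $L$. The next lemma is a form of the total geodesy
theorem of \cite[\S5]{V2}.

\begin{lemma}\label{geodesic}
Let $U$ be a connected open subset of a simple hyperk\"ahler manifold. A
trianalytic map $u$ from $U$ to a hyperk\"ahler manifold is either constant,
or a totally geodesic immersion which multiplies the metric by a constant.
\end{lemma}

\begin{proof}
The Hessian $B=\nabla du$ is symmetric and satisfies $B(x,Ly)=LB(x,y)$. Hence
$IJB(x,y)=B(Ix,Jy)=JIB(x,y)$, and $B=0$. The pullback of the metric is
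therefore parallel. Since the metric of $U$ is real analytic, its local
holonomy is $Sp(n)$, and a parallel symmetric form is a constant multiple of
the metric.
\end{proof}

We shall also use that an isometry between connected open subsets of complete,
simply connected, real analytic Riemannian manifolds extends to a global
isometry \cite[Ch.~VI, \S6]{KN}.

\subsection{Hyperholomorphic sheaves and their moduli}

A connection is {\bf hyperholomorphic} if its curvature has type $(1,1)$ for
every $L$. On a surface, this means that it is anti-self-dual. For each $L$,
the complex manifold $\M(S)_L$ is the moduli space of stable bundles on $S_L$
with $SU(2)$-invariant $c_1$ (\cite{DK,It,Mu}).

\begin{theorem}[{\cite[Theorem 3.19]{V5}}]\label{sheaves}
Let $M$ be a compact hyperk\"ahler manifold, and $F$ a stable reflexive sheaf
on $M_I$ with $SU(2)$-invariant $c_1$ and $c_2$. Then, over the open set where
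$F$ is locally free, it has a unitary hyperholomorphic connection compatible
with its holomorphic structure.\footnote{This is the Hermitian Yang--Mills
connection of \cite{BS}. For the Chern--Weil formula for this connection, see
also \cite{SW}.}
\end{theorem}

A projective bundle ${\mathbb P}(E)$ is {\bf stable} if the untwisted sheaf
$\Hom(E,E')$ has negative degree for every twisted subsheaf $E'\subset E$ with
$0<\rk E'<\rk E$.

\begin{theorem}[\cite{V3,V4}]\label{moduli}
Let $Y$ be a simple hyperk\"ahler manifold, $\dim_\C Y=2n$, and $P$ a
topological projective bundle with $SU(2)$-invariant $\Delta(P)$. For every
$L$, the reduced moduli space of stable holomorphic structures on $P$ over
$Y_L$ is identified with the space of irreducible hyperholomorphic connections
on $P$. This makes it a hyperk\"ahler variety. Its normalization is a
hyperk\"ahler manifold, independent of $L$, whose holomorphic symplectic form
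is a constant multiple of
\begin{equation}\label{form}
(a,b)\longmapsto\int_Y\Tr(a\wedge b)\wedge\sigma^n\wedge\bar\sigma^{n-1},
\qquad a,b\in H^1(Y_L,\End E).
\end{equation}
\end{theorem}

In \cite{V3}, this is written for vector bundles and their projectivizations.
The arguments involve only the adjoint bundle, so $P$ need not lift to a
vector bundle. The statement on the normalization is the desingularization
theorem of \cite{V4}. Since $\Pic Y_L$ has no torsion, a stable projective
bundle has no automorphisms. Therefore the local universal families glue to a
global one.

\subsection{Manifolds of $K3^{[n]}$ type and of type OG10}

\begin{theorem}[\cite{Bu} for $n=1$, \cite{Ma1} for $n\geq2$]\label{isometries}
Let $Y,Y'$ be compact K\"ahler manifolds of $K3^{[n]}$ type, not necessarily
projective. Every Hodge isometry $H^2(Y,\Q)\arrow H^2(Y',\Q)$ is induced by a
polynomial in Chern classes of coherent sheaves on $Y\times Y'$.
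\end{theorem}

\begin{theorem}\label{torelli}
Fix a connected component of the moduli space of marked manifolds of
$K3^{[n]}$ type.
\begin{description}
\item[(i)] (\cite{Hu1}) The period map is surjective on this component.
\item[(ii)] (\cite{V7,Hu2}) Any two of its points with trivial Picard group
are joined by a finite chain of twistor families, in which consecutive
families meet at a manifold with trivial Picard group.
\item[(iii)] (\cite{Mo}) There is a constant $C_n$ with the following
property. If $\Pic Y$ contains no class with $-C_n\leq q(\xi)<0$, the K\"ahler
cone of $Y$ is its positive cone.
\end{description}
\end{theorem}

\begin{theorem}[\cite{Bo}]\label{bottini}
There is a projective manifold $Y_0$ of $K3^{[2]}$ type, of Picard number one,
such that a moduli space of stable projective bundles on $Y_0$, with $\Delta$
proportional to $c_2(Y_0)$, has a component which is a compact manifold of
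type OG10.
\end{theorem}

Bottini constructs 20-dimensional families of such moduli spaces, and $Y_0$ is
the fourfold underlying a very general member. His bundles are atomic, hence
modular, which on a manifold of $K3^{[2]}$ type is the stated condition on
$\Delta$.

\begin{theorem}[\cite{GGOV}]\label{rigid}
A symplectic automorphism of finite order of a manifold of type OG10 is
trivial.
\end{theorem}

\section{Commensurable hyperk\"ahler manifolds.}\label{linked_sec}

\subsection{Analytic classes}

For a compact K\"ahler manifold $X$, let $A(X)\subset H^*(X,\Q)$ be the
$\Q$-span of the total Chern characters of coherent sheaves. The following
lemma is standard. We include a proof because coherent sheaves on $X$ need not
have locally free resolutions.

\begin{lemma}\label{ring}
$A(X)$ is a graded subring, spanned in degree $2k$ by the classes $\ch_k(F)$.
These subrings are preserved by pullback and pushforward under holomorphic
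maps.
\end{lemma}

\begin{proof}
The class of $F$ in topological $K$-theory is defined by a resolution
$E_\bullet$ by real analytic vector bundles \cite{AH}. Derived tensor products
and derived pullbacks show that $A(X)$ is a ring, preserved by pullback.

The sheaves $T_i={\mathcal T}\!or_i(F,F)$ carry the involution exchanging the
two arguments; let $T_i^\pm$ be its eigensheaves. After extension to real
analytic coefficients, the $T_i$ are the homology sheaves of
$E_\bullet\otimes E_\bullet$, compatibly with the involution. Hence
$\sum(-1)^i([T_i^+]-[T_i^-])$ has topological class
$S^2[F]-\Lambda^2[F]=\psi^2[F]$. The Adams operation $\psi^2$ multiplies
$\ch_k$ by $2^k$. It follows that $A(X)$ is graded.

In particular, $A(X)$ contains $\td(X)^{\pm1}$. The assertion on pushforward
now follows from the Grothendieck--Riemann--Roch theorem \cite{Le}.
\end{proof}

\subsection{Linked manifolds}

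In this subsection, each complex manifold is irreducible holomorphically
symplectic or a two-dimensional torus. For $\gamma\in H^4(X_1\times X_2)$, let
$\kappa(\gamma)$ be the coefficient of $\sigma_1\otimes\bar\sigma_2$ in the
K\"unneth and Hodge decomposition of $\gamma$. For a sheaf $F$, put
$\kappa(F)=\kappa(\ch_2F)$.

\begin{definition}
The manifolds $X_1$, $X_2$ are {\bf linked} if $\kappa(\gamma)\neq0$ for some
$\gamma\in A(X_1\times X_2)$ of degree 4. Equivalently, $\kappa(F)\neq0$ for
some coherent sheaf $F$.
\end{definition}

This relation is symmetric, because $\gamma$ is real.

\begin{proposition}\label{transitive}
\begin{description}
\item[(i)] If $X_1$ is linked to $X_2$ and $X_2$ to $X_3$, then $X_1$ is linked
to $X_3$.
\item[(ii)] Let $Y,Y'$ be of $K3^{[n]}$ type, with $H^2(Y,\Q)$ Hodge isometric
to $H^2(Y',\Q)$. If $X$ is linked to $Y$, then it is linked to $Y'$.
\item[(iii)] A K3 surface $X$ is linked to its Douady spaces $X^{[n]}$,
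$n\geq1$. A torus is linked to its Kummer surface and to the tori isogenous to
it.
\end{description}
\end{proposition}

\begin{proof}
(i) Let $\dim_\C X_2=2m$. There is a class $\tau\in A(X_2)$ of degree $4m-4$
with $\int\tau\sigma_2\bar\sigma_2\neq0$. For $m=1$, take $\tau=1$. For $m>1$,
take the component of $\sqrt{\td}$ of this degree. Indeed, by \cite{HS,NW},
\[
\int\sqrt{\td}\;e^\alpha=(1+\lambda q(\alpha))^m\int\sqrt{\td},
\]
where $\lambda>0$ and $\int\sqrt{\td}>0$. Thus $\int\tau\alpha^2$ is a non-zero
multiple of $q(\alpha)$.

Let $\gamma_{12}$, $\gamma_{23}$ be classes with $\kappa\neq0$, and put
\[
\gamma_{13}=p_{13*}\left(p_{12}^*\gamma_{12}\cdot p_2^*\tau\cdot
p_{23}^*\gamma_{23}\right).
\]
This class has degree 4, and lies in $A(X_1\times X_3)$ by Lemma \ref{ring}.
Since $\gamma_{12}$ has type $(2,2)$, its only term with first factor
$\sigma_1$ is a multiple of $\sigma_1\otimes\bar\sigma_2$. Similarly, the only
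term of $\gamma_{23}$ with second factor $\bar\sigma_3$ is a multiple of
$\sigma_2\otimes\bar\sigma_3$. Therefore
\[
\kappa(\gamma_{13})=\kappa(\gamma_{12})\,\kappa(\gamma_{23})
\int\tau\sigma_2\bar\sigma_2\neq0.
\]

(ii) Apply the correspondence of Theorem \ref{isometries} to the second factor
of $\gamma\in A(X\times Y)$. It sends $\bar\sigma_Y$ to a non-zero multiple of
$\bar\sigma_{Y'}$.

(iii) Use the universal subscheme, the closure of the graph of the Kummer map,
and the graph of an isogeny. These are cycles of codimension 2 which take one
symplectic form to a non-zero multiple of the other.
\end{proof}

\subsection{Commensurability}

\begin{definition}
Let each of $Y$, $Z$ be a simple hyperk\"ahler manifold or a hyperk\"ahler
surface. They are {\bf commensurable}, written $Y\sim Z$, if $Y_L$ and $Z_L$
are linked for every $L$.
\end{definition}

By Proposition \ref{transitive}, this relation is symmetric and transitive.

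\begin{proposition}\label{constructions}
Let $Y$, $Z$ be simple hyperk\"ahler manifolds, and let $S\sim Y$. Then
$S\sim Z$ in each of the following cases.
\begin{description}
\item[(i)] There is a trianalytic immersion $Z\arrow Y$.
\item[(ii)] $Z$ is a component of the normalization of a moduli space of
projective bundles on $Y$, with the hyperk\"ahler structure of Theorem
\ref{moduli}.
\end{description}
\end{proposition}

\begin{proof}
In case (i), pull back a class with $\kappa\neq0$ from $S_L\times Y_L$ to
$S_L\times Z_L$. In case (ii), let ${\mathcal E}$ be the endomorphism bundle of
the universal family on $Y_L\times Z_L$. Compute $\ch_2({\mathcal E})$ from the
Atiyah class. Its component in $H^{0,2}(Y_L)\otimes H^{2,0}(Z_L)$ is a non-zero
multiple of the trace of the square of the Kodaira--Spencer map. Pairing it
with $\sigma^n\bar\sigma^{n-1}$ gives the symplectic form \eqref{form}, so this
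component is non-zero. Hence $Y\sim Z$, and $S\sim Z$ by transitivity.
\end{proof}

For a hyperk\"ahler surface $S$, let $V(S)$ be the space $H^2(S,\Q)$, with the
form $q$ if $S$ is a K3 surface, and with the form $2q$ if $S$ is a torus.

\begin{proposition}\label{periods}
Let $Y$ be a hyperk\"ahler manifold of $K3^{[n]}$ type, $n\geq1$. Let
$V\subset V(S)$ be a rational subspace such that $V_\R$ contains the three
K\"ahler classes of $S$. Assume that there are an isometric embedding
$j:V\arrow H^2(Y,\Q)$ and a constant $c>0$ with $j(\omega^S_L)=c\,\omega^Y_L$
for all $L$. Then $S\sim Y$.
\end{proposition}

\begin{proof}
Fix $L$. Let $X$ be $S_L$ if $S$ is a K3 surface, and the Kummer surface of
$S_L$ otherwise. Then $V(S)$ embeds isometrically in $H^2(X^{[n]},\Q)$, and
this embedding identifies the lines $H^{2,0}$. By Witt's theorem, $j$ extends
to an isometry $H^2(X^{[n]},\Q)\arrow H^2(Y_L,\Q)$. It preserves $H^{2,0}$, so
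it is a Hodge isometry. Now apply the three parts of Proposition
\ref{transitive}.
\end{proof}

\section{From a Chern class to a family of instantons.}\label{criterion_sec}

This section contains the proof of Theorem \ref{criterion}. We keep its
notation, put $\dim_\C Z=2n$, and denote the projection $S\times Z\arrow Z$ by
$\pi$. Unless stated otherwise, the complex structure is $I$. By Theorem
\ref{generic}, all subvarieties of $S\times Z$, and hence of $Z$, are
trianalytic. In particular, neither manifold contains a divisor.

\subsection{Reduction to a stable reflexive sheaf}

\begin{lemma}\label{torsion}
Every torsion sheaf $T$ on $S\times Z$ satisfies $\kappa(T)=0$.
\end{lemma}

\begin{proof}
The support of $T$ has codimension at least 2. Hence $\ch_2(T)$ is a linear
combination of classes of irreducible subvarieties $N$ of codimension 2. The
number $\kappa([N])$ is proportional to
\[
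\int_N\bar\sigma_S\wedge\sigma_Z^n\wedge\bar\sigma_Z^{n-1}.
\]
Suppose that the integrand is non-zero at a smooth point of $N$. At this point
$N\arrow Z$ is a local isomorphism, and $N\arrow S$ is a submersion. As $N$ is
trianalytic, it is locally the graph of a trianalytic submersion from an open
subset of $Z$ to $S$. By Lemma \ref{geodesic}, this map is a local homothety.
Then $S$ is not flat, both manifolds are K3 surfaces, and the local homothety
extends to a global one. This case was excluded.
\end{proof}

\begin{corollary}\label{stable}
There is a stable reflexive sheaf $F$ on $S\times Z$ with $\kappa(F)\neq0$.
\end{corollary}

\begin{proof}
The function $\kappa$ is additive in exact sequences. By Lemma \ref{torsion},
we may assume that the given sheaf is torsion-free. Choose a filtration of it
by saturated subsheaves, of maximal length. One of the quotients has
$\kappa\neq0$. This quotient has no subsheaves of intermediate rank, so its
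double dual is stable. Passing to the double dual does not change $\kappa$,
again by Lemma \ref{torsion}.
\end{proof}

\subsection{Decomposition along the fibers}

Let $F$ be as in Corollary \ref{stable}. Its Chern classes are
$SU(2)$-invariant, because $I$ is of general type. Let $\nabla$ be the
connection of Theorem \ref{sheaves}.

The singular set of a reflexive sheaf has codimension at least 3, so its image
under $\pi$ is a proper subvariety of $Z$. Let $R\subset Z$ be the union of
this image with the loci where the sheaves $R^i\pi_*\End F$ fail to be locally
free. Then $R$ is a proper trianalytic subvariety. Its complex codimension is
at least 2, so $U=Z\setminus R$ is simply connected.

For $z\in U$, the restriction $F_z$ of $F$ to $S\times\{z\}$ has an
anti-self-dual connection. By Bochner's formula, an endomorphism of $F_z$ is
holomorphic, for any given $L$, if and only if it is parallel. Denote the
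algebra of parallel endomorphisms by ${\mathcal A}_z$. Its dimension is
constant on $U$, by the base change theorem. Thus the ${\mathcal A}_z$ form a
bundle of semisimple algebras ${\mathcal A}$ on $U$, holomorphic for every $L$.

\begin{lemma}\label{parallel}
Covariant differentiation along $U$ preserves ${\mathcal A}$.
\end{lemma}

\begin{proof}
For $L=\pm I$, write $\nabla^{0,1}_L=\bar\partial_S+\bar\partial_U$. These two
operators anticommute, since the curvature has type $(1,1)$. A smooth section
$a$ of ${\mathcal A}$ satisfies $\bar\partial_Sa=0$. Hence
$\bar\partial_S\bar\partial_Ua=0$, and $\bar\partial_Ua$ takes values in
${\mathcal A}$. The sum of the operators $\bar\partial_U$ for $I$ and $-I$ is
the covariant derivative along $U$.
\end{proof}

Parallel transport in ${\mathcal A}$ acts by isomorphisms of algebras. It
therefore permutes the finitely many minimal central idempotents. Since $U$ is
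simply connected, these idempotents are global parallel sections. They give a
parallel decomposition $F=\bigoplus F^j$ over $S\times U$. Each $F^j_z$ is a
sum of copies of one irreducible instanton $E_j(z)$, and the $E_j(z)$ are
pairwise non-isomorphic. We obtain maps
\[
u_j:U\arrow\M(S),\qquad z\longmapsto[E_j(z)].
\]

\begin{proposition}\label{nonconstant}
The maps $u_j$ are trianalytic, and at least one of them is not constant.
\end{proposition}

\begin{proof}
Fix $L$. The summand of ${\mathcal A}$ corresponding to $F^j$ is an
$L$-holomorphic bundle of matrix algebras. Near any point of $U$, it has a
holomorphic section $e$ whose values are idempotents of rank one. Then $eF$ is
an $L$-holomorphic family of stable bundles on $S_L$, with fibers $E_j(z)$. Its
classifying map $u_j$ is $L$-holomorphic.

Suppose that every $u_j$ is constant, with value $E_j$. Consider the coherent
sheaves $B_j=\pi_*\Hom(E_j\boxtimes{\mathcal O}_Z,F)$ on $Z$. Over $U$, the
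dimension of $\Hom(E_j,F_z)$ is constant, so the formation of $B_j$ commutes
with base change. Hence the evaluation map
\[
\bigoplus E_j\boxtimes B_j\arrow F
\]
is an isomorphism over $S\times U$. By Lemma \ref{torsion},
$\kappa(F)=\sum\kappa(E_j\boxtimes B_j)$. But the component of
$\ch_2(E_j\boxtimes B_j)$ in $H^2(S)\otimes H^2(Z)$ is
$c_1(E_j)\otimes c_1(B_j)$, which lies in $H^{1,1}\otimes H^{1,1}$. This gives
$\kappa(F)=0$, a contradiction.
\end{proof}

\subsection{Extension to a proper map}

Let $u:U\arrow\M$ be a non-constant map from Proposition \ref{nonconstant},
where $\M$ is a connected component of $\M(S)$. By Lemma \ref{geodesic}, it
multiplies lengths by a constant. Removing $R$ does not change distances in
$Z$. Therefore $u$ extends to a continuous map $\hat u$ from $Z$ to the metric
completion $\widehat\M$.

Being locally compact, $\M$ is open in $\widehat\M$. Put $Z'=\hat u^{-1}(\M)$.
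This is an open set containing $U$. The map $\hat u:Z'\arrow\M$ is proper,
because $Z$ is compact. For every $L$, it is continuous, and holomorphic
outside the analytic set $R$; hence it is holomorphic. By Lemma
\ref{geodesic}, it is an immersion. Theorem \ref{criterion} is proved.
\hfill$\blacksquare$

\begin{corollary}\label{comm_rep}
If $Z\sim S$, and $Z$ is simple and not homothetic to $S$, then $Z$ is
represented in $\M(S)$.
\end{corollary}

Together with Proposition \ref{constructions}, this has the following meaning.
Start from a simple manifold commensurable with $S$, and pass, any number of
times and in any order, to simple trianalytic submanifolds and to simple
compact moduli spaces of projective bundles. Unless it is homothetic to $S$,
the resulting manifold is represented in $\M(S)$.

\section{Deformations of moduli spaces of bundles.}\label{moduli_sec}

We use the notation of Theorem \ref{universal}. Put $\Lambda=H^2(Y_0,\Z)$, and
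let $r$ be the rank of the twisted vector bundles in question. All marked
manifolds below are taken in the connected component of $Y_0$. We carry the
topological bundle $P$ along deformations. The class $\Delta(P)$ has type
$(2,2)$ on every deformation, so it is $SU(2)$-invariant for every
hyperk\"ahler structure. Hence Theorem \ref{moduli} always applies.

\subsection{A bound for the walls}

By Fujiki's relations \cite{Hu1}, there are constants $a$ and $b>0$ such that
\[
\int\Delta(P)\,\omega^{2n-2}=a\,q(\omega)^{n-1},\qquad
\int\xi^2\omega^{2n-2}=b\,q(\xi)\,q(\omega)^{n-1}
\]
whenever $q(\xi,\omega)=0$. Put $C=\max(C_n,\,2r^2a/b)$. We call $\xi\in\Lambda$
{\bf short} if $-C\leq q(\xi)<0$.

\begin{lemma}\label{walls}
Let $Y$ be a deformation of $Y_0$, and $\omega$ a K\"ahler class orthogonal to
$\Pic Y$. Assume that $\Pic Y$ has no short vectors. Then stability of a
holomorphic structure on $P$ does not depend on the K\"ahler class.
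\end{lemma}

\begin{proof}
Let ${\mathbb P}(E)$ be such a structure, stable for some K\"ahler class. It is
enough to show that $E$ has no saturated twisted subsheaf $E'$ of intermediate
rank.

All sheaves on $Y$ have $\omega$-degree zero. Thus every torsion-free sheaf $G$
is $\omega$-semistable. The Bogomolov inequality \cite{BS} and the Hodge index
theorem give
\begin{equation}\label{bogomolov}
-\int\ch_2(G)\,\omega^{2n-2}\;\geq\;
-\frac1{2\rk G}\int c_1(G)^2\omega^{2n-2}\;\geq\;0.
\end{equation}
Suppose that $E'$ exists. Put $G=\Hom(E,E')$ and $\xi=c_1(G)\in\Pic Y$. The
sheaves $G$ and $\End E/G=\Hom(E,E/E')$ are untwisted and torsion-free, and
their second Chern characters add up to $-\Delta(P)$. Applying
\eqref{bogomolov} to both of them, we find
\[
-\frac{b}{2r^2}\,q(\xi)\leq a.
\]
The lattice $\Pic Y$ is negative definite and has no short vectors, so $\xi=0$.
Then $G$ has degree zero for every K\"ahler class. This contradicts the
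stability of $E$.
\end{proof}

\subsection{Transport along twistor lines}

Let $Y$ be a deformation of $Y_0$, and $\omega$ a K\"ahler class on it. We call
the pair $(Y,\omega)$ {\bf good} if, for some transport of $P$ to $Y$, the
normalized moduli space of $\omega$-stable holomorphic structures on $P$ has a
compact component deformation equivalent to $Z_0$.

\begin{lemma}\label{good}
If $\omega$ is orthogonal to no non-zero element of $\Pic Y$, then
$(Y,\omega)$ is good.
\end{lemma}

\begin{proof}
By Theorem \ref{moduli}, if one pair $(Y_L,\omega_L)$ in a twistor family is
good, then all of them are. Indeed, the corresponding components form a twistor
family themselves.

If $\Pic Y=0$, a projective bundle is stable precisely when it has no
subsheaves of intermediate rank. In this case, being good does not depend on
$\omega$.

Under our assumption, no non-zero integral class is orthogonal to all three
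K\"ahler classes of the hyperk\"ahler structure defined by $\omega$. Hence its
twistor family contains a manifold with trivial Picard group. The same holds
for the good pair $(Y_0,\omega_0)$. It remains to join these two manifolds by a
chain as in Theorem \ref{torelli}(ii).
\end{proof}

\subsection{Proof of Theorem \ref{universal}}

A positive three-dimensional subspace of $\Lambda_\R$ has negative definite
orthogonal complement. It follows that the subspaces orthogonal to some short
vector form a locally finite union of proper closed submanifolds in the
Grassmannian of positive 3-planes. Its complement is open and dense.

The space $V(S)$ embeds isometrically in the rational K3 lattice, hence in
$\Lambda_\Q$. The group $O(\Lambda_\Q)$ is dense in $O(\Lambda_\R)$, which acts
transitively on positive 3-planes. We can therefore choose an isometric
embedding $j:V(S)\arrow\Lambda_\Q$ such that
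\[
N=\Lambda\cap\langle j\omega^S_I,\,j\omega^S_J,\,j\omega^S_K\rangle^\perp
\]
has no short vectors.

Choose $L$ so that the only vectors of $\Lambda$ orthogonal to
$j(\sigma_{S_L})$ are those of $N$. This excludes countably many $L$. By
Theorem \ref{torelli}(i), there is a marked deformation $Y$ of $Y_0$ with
period $\C j(\sigma_{S_L})$. Then $\Pic Y=N$. By Theorem \ref{torelli}(iii),
one of the classes $\pm j\omega^S_L$ is K\"ahler. Replacing $j$ by $-j$, which
does not change the period, we may assume that $\omega=j\omega_L^S$ is
K\"ahler.

Yau's theorem gives a hyperk\"ahler structure on $Y$ whose three K\"ahler
classes are the images of those of $S$, and for which $Y_L$ is the complex
manifold just chosen. By Proposition \ref{periods}, $S\sim Y$.

Let $\omega'$ be a very general K\"ahler class on $Y_L$. The pair
$(Y_L,\omega')$ is good by Lemma \ref{good}. By Lemma \ref{walls}, the moduli
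spaces for $\omega$ and $\omega'$ coincide, so $(Y_L,\omega)$ is good too. Let
$Z$ be the resulting deformation of $Z_0$, with the hyperk\"ahler structure of
Theorem \ref{moduli}. By Proposition \ref{constructions}(ii), $S\sim Z$. Since
$\dim_\C Z\geq4$, Corollary \ref{comm_rep} shows that $Z$ is represented in
$\M(S)$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{og10}}

The manifold $Y_0$ of Theorem \ref{bottini}, with an ample class $\omega_0$,
satisfies the assumptions of Theorem \ref{universal}. We obtain a
hyperk\"ahler manifold $Z$ of type OG10 and a proper trianalytic immersion
$u:Z'\arrow\M(S)$. Rescale the metric of $Z$ so that $u$ is isometric. By
Remmert's theorem, $X=u(Z')$ is a closed trianalytic subvariety.

The finite map $Z'\arrow X$ has degree one. Otherwise, two sheets over a
general point of $X$ would give a trianalytic isometry between two disjoint
open subsets of $Z$. This isometry extends to $Z$, and the extension preserves
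the parallel tensors $I,J,K$. The isometry group of $Z$ is finite, so we would
get a non-trivial symplectic automorphism of finite order. This contradicts
Theorem \ref{rigid}.

Hence $Z'$ is the normalization of $X$. Its metric completion is $Z$.
\hfill$\blacksquare$

\section{Rational hyperk\"ahler metrics.}\label{rational_sec}

In this section we prove Theorem \ref{rational}. Recall that two ternary forms
over $\Q$ are similar if and only if their even Clifford algebras are
isomorphic. For a quadratic space $V$, we write $V(m)$ for the same space with
the form multiplied by $m$.

\subsection{Comparison with flat tori}

\begin{lemma}\label{tori}
Let $T$ be a flat four-torus and $Y$ a manifold of $K3^{[n]}$ type, $n\geq1$,
both with rational metrics. If $D(T)\cong D(Y)$, then $T\sim Y$, after a
rotation of the frame $I,J,K$ on either one of them. For a given $Y$, such a
torus $T$ exists.
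\end{lemma}

\begin{proof}
We have $W_\Q(Y)\cong W_\Q(T)(m)$ for some positive integer $m$. Let
$T'\arrow T$ be a covering of degree $2m$, with the pulled back hyperk\"ahler
structure. As a subspace of $V(T')$, the space $W_\Q(T')$ is isometric to
$W_\Q(T)(4m)$, hence to $W_\Q(Y)$. Changing the sign of the isometry if
necessary, we make it preserve the orientation. After a rotation of one of the
frames, it satisfies the assumption of Proposition \ref{periods}. Thus
$T\sim T'\sim Y$.

For the last assertion, note that $W_\Q(Y)\oplus W_\Q(Y)(-1)$ is a split space
of rank 6. It is therefore isometric to $H^2(\R^4/\Z^4,\Q)$. Every positive
3-plane in $H^2(\R^4/\Z^4,\R)$ is the space of self-dual classes of a flat
metric.
\end{proof}

Consequently, a surface $S$ with a rational metric is commensurable with a
rational flat torus $T$ having $D(T)\cong D(S)$. If $S$ is a torus, we take
$T=S$.

\subsection{Manifolds of $K3^{[n]}$ type}

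\begin{proof}[Proof of Theorem \ref{rational}(i)]
If $D(Z)\cong D(S)$, Lemma \ref{tori} gives $S\sim T\sim Z$ for a suitable
frame on $Z$, and Corollary \ref{comm_rep} applies.

Conversely, let $u:Z\setminus R\arrow\M(S)$ be a trianalytic immersion, where
$R$ is a proper trianalytic subvariety. The determinant of the instanton $u(z)$
is constant, by Lemma \ref{geodesic}, because it takes values in a flat
manifold. Pull back the universal endomorphism bundle to
$S\times(Z\setminus R)$. The slant product with its second Chern class is a
linear map
\[
\mu:H^2(S,\Q)\arrow H^2(Z\setminus R,\Q)=H^2(Z,\Q).
\]
The $L^2$ K\"ahler form of $\M(S)_L$ is $\int_S\Tr(a\wedge b)\wedge\omega_L$,
up to a constant. By Donaldson's formula \cite[\S\S5.2, 6.5]{DK}, its pullback
represents a non-zero multiple of $\mu(\omega_L^S)$, with a factor independent
of $L$. By Lemma \ref{geodesic}, $\mu(\omega^S_L)=c\,\omega_L^Z$ for some
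$c\neq0$ and all $L$. So $\mu$ restricts to a similarity
$W_\Q(S)\arrow W_\Q(Z)$.
\end{proof}

\subsection{Generalized Kummer varieties}

\begin{proof}[Proof of Theorem \ref{rational}(ii)]
Let $T\sim S$ be a rational flat torus. Choose $L$ such that $\omega_L$ is a
positive multiple of an integral class $H$. Then $T_L$ is an abelian surface
polarized by $H$. Write $H^2=2h$.

Let $r$ be a prime congruent to 1 modulo $8h(n+1)$. By quadratic reciprocity,
$h(n+1)$ is a square modulo $r$. Hence there are integers $k,s$ with
$k^2h-rs=n+1$. The Mukai vector $v=(r,kH,s)$ has $v^2=2n+2<2r$, and its rank
and degree are coprime. All semistable sheaves with this vector are therefore
slope-stable. They are also locally free: otherwise the double dual would be a
stable sheaf whose Mukai vector has square at most $v^2-2r<0$, which is
impossible on an abelian surface.

The moduli space $M(v)$ is thus a compact moduli space of irreducible
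projectively anti-self-dual connections. Its $L^2$-metric is hyperk\"ahler, and
the universal endomorphism bundle on $T\times M(v)$ is hyperholomorphic
(\cite{It}, \cite[Ch.~5]{BBH}). By \cite{Yo}, $M(v)$ is non-empty, and its
Albanese fiber $Z$ is a deformation of the generalized Kummer variety of
dimension $2n$. This fiber is the non-flat de Rham factor of $M(v)$, so it is
trianalytic.

The computation in Proposition \ref{constructions}(ii) now shows that
$T\sim Z$. Hence $S\sim Z$, and Corollary \ref{comm_rep} applies.
\end{proof}

\begin{remark}
Every simple hyperk\"ahler manifold $Z$ can be deformed so that its metric is
rational. As in Lemma \ref{tori}, there is then a flat torus $T$ for which a
non-zero multiple of
\[
\omega_I^T\otimes\omega_I^Z+\omega_J^T\otimes\omega_J^Z
+\omega_K^T\otimes\omega_K^Z
\]
is rational. This is a Hodge class on the whole twistor family of $T\times Z$.
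By Theorem \ref{criterion}, if it lies in $A(T_I\times Z_I)$ for one $I$ of
general type, then $Z$ is represented in $\M(T)$. We do not know whether this
always holds. On non-algebraic K\"ahler manifolds, Hodge classes need not come
from coherent sheaves \cite{Vo}.
\end{remark}

\end{document}
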